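\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Indi}[1]{\mathbf{1}_{\{#1\}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Mixed Gaussian limits of high-frequency statistics of L\'evy processes: a short proof by Lindeberg's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amorino, Jaramillo and Podolskij used Stein's method to bound the distance between a high-frequency statistic of a L\'evy process and its mixed Gaussian limit. We prove their theorem with one telescoping sum and one Taylor expansion. The argument gives a single inequality, valid for every L\'evy process, which contains all of their rates and removes their logarithmic factor in the case $\alpha=2$. Short proofs of their two results on stable convergence are also included.
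\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the rates of convergence obtained in \cite{AJP} for high-frequency statistics of L\'evy processes. Let $\X=(\X_t)_{t\ge0}$ be an $\R^d$-valued L\'evy process with respect to a filtration $(\mathcal F_t)_{t\ge0}$. Fix an integer $m\ge0$ and normalizing constants $a_n$, and collect $m+1$ consecutive increments in the vector
\[
\I_{i,n}:=\Big(a_n(\X_{\frac in}-\X_{\frac{i-1}n}),\dots,a_n(\X_{\frac{i+m}n}-\X_{\frac{i+m-1}n})\Big).
\]
For a bounded function $g:\R^d\times\R^{d(m+1)}\to\R$, the statistic under study is
\begin{equation}\label{eq:Z}
Z^{(n)}_t:=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}
\Big(g(\X_{\frac{i-1}n},\I_{i,n})-\E\big[g(\X_{\frac{i-1}n},\I_{i,n})\,\big|\,\mathcal F_{\frac{i-1}n}\big]\Big).
\end{equation}
Under suitable conditions it is close in law to a centred Gaussian variable whose variance is random and depends on the whole path of $\X$.

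Limits of this kind are usually established by martingale methods \cite{J97,JP12}, which give no rate. On Wiener space, error bounds and expansions are available through Malliavin calculus \cite{NNP,Y13}. For L\'evy processes the rates are due to Amorino, Jaramillo and Podolskij \cite[Theorem 3.7]{AJP}, and we know of no proof other than theirs. They solve a Stein equation with a random variance and resample $\X$ on a short window of time. Resampling moves every later summand of \eqref{eq:Z}. Most of their proof controls this effect, by means of $L^2$ estimates for double sums and, for the finer rates, a second resampled window.

We avoid this difficulty by working in chronological order, as in Lindeberg's method \cite{L22}. When the $k$th summand is examined, the later ones have already been replaced by a Gaussian variable and are represented only by its variance. The variance accumulated after a window depends on that window only through the position of $\X$ at its right endpoint, and it is a smooth function of this position. Each step therefore reduces to a computation with $2m+1$ increments.

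The ingredients are classical. Telescoping with the remaining conditional variance appears in the martingale central limit theorems of Bolthausen \cite{B82} and R\"ollin \cite{R18}, whose basic bounds assume that the total conditional variance is deterministic. Smoothness in the current position, which takes the place of that assumption here, is used in the same way in the weak error analysis of Talay and Tubaro \cite{TT}. Stepping back in the partial sums to handle dependence is standard in Lindeberg's method; see Rio \cite{Rio}, and Dedecker and Merlev\`ede \cite{DM} for mixed Gaussian limits of stationary sequences. From \cite{AJP} we take the formulation of the problem and the idea of expanding the variance in the displacement over a window, so that an orthogonality condition cancels the linear term. No result of that paper is used.

Section \ref{sec:setting} lists the hypotheses and Section \ref{sec:main} states the results. The main theorem is proved in Section \ref{sec:rate}, with the help of one elementary lemma from Section \ref{sec:tech}. Section \ref{sec:stable} treats stable convergence and is not needed for the rates.

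\subsection*{Notation}
The letter $C$ denotes a finite deterministic constant, whose value may vary. It may depend on $t$, $m$, $g$, the law of $\X$ and the constants in the hypotheses, but not on $n$, on a summation index or on the test function. We write $O(\varepsilon)$ for a quantity, possibly random, bounded in absolute value by $C\varepsilon$. The Euclidean norm is $\|\cdot\|$. For $\phi$ of class $C^2$ we put $\|\phi\|_{C^2}:=\|\phi\|_\infty+\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty$. Finally, $\bm i=\sqrt{-1}$.

\section{The setting and overview}\label{sec:setting}

As in \cite{AJP}, random variables are compared in the distance
\[
d(U,U'):=\sup_{\psi\in\mathcal H}\big|\E[\psi(U)]-\E[\psi(U')]\big|,\qquad
\mathcal H:=\big\{\psi\in C^5(\R):\ \|\psi^{(l)}\|_\infty\le1,\ 0\le l\le5\big\}.
\]

\medskip\noindent\textbf{Conditions on $g$}\\
Throughout, $g(\x,\y)$ is Borel and of class $C^2$ in $\x\in\R^d$, and $g$, $\nabla_{\x}g$, $\nabla^2_{\x}g$ are bounded. Put
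\[
f_n(\x,\y):=g(\x,\y)-\E[g(\x,\I_{1,n})],
\]
so that the $i$th summand in \eqref{eq:Z} is $f_n(\X_{(i-1)/n},\I_{i,n})$. For fixed $\x$, the sequence $(f_n(\x,\I_{i,n}))_{i\ge1}$ is centred, stationary and $m$-dependent. The sum of its covariances over the lags $-m,\dots,m$ is, for any $k>m$,
\begin{equation}\label{eq:gn}
\gf_n(\x):=\E\Big[f_n(\x,\I_{k,n})^2+2\sum_{j=1}^mf_n(\x,\I_{k,n})f_n(\x,\I_{k-j,n})\Big].
\end{equation}
This is the limit of $L^{-1}\operatorname{Var}\big(\sum_{i\le L}f_n(\x,\I_{i,n})\big)$ as $L\to\infty$, so it is nonnegative. Differentiation under the expectation gives
\begin{equation}\label{eq:smooth}
\sup_{\y}\|f_n(\cdot,\y)\|_{C^2}+\|\gf_n\|_{C^2}\le C.
\end{equation}
We assume that $\gf_n$ converges pointwise to a function $\gf$, and set
\[
\beta_n:=\sup_{\x\in\R^d}|\gf_n(\x)-\gf(\x)|,\qquad A_s:=\gf(\X_s),\qquad Y_t:=\int_0^t\sqrt{A_s}\,W(ds),
\]
where $W$ is a standard Brownian motion independent of $\X$, defined on an extension of the probability space.

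\medskip\noindent\textbf{A representative statement}\\
For stable processes and even functions, the outcome is a rate that does not depend on the index.

\begin{theo}[Special case of Theorem \ref{th:rate}]\label{th:special}
Let $\X$ be symmetric $\alpha$-stable with $\alpha\in(0,2]$, let $a_n=n^{1/\alpha}$, and suppose that $g(\x,\y)=g(\x,-\y)$. Then $d(Z^{(n)}_t,Y_t)\le Cn^{-1/2}$ for every $t>0$.
\end{theo}

\noindent\textbf{Conditions on $\X$}\\
Our general bound requires nothing of $\X$. The following hypotheses of \cite{AJP} serve only to make it explicit. Let $\J_{i,n}:=\X_{(i+m)/n}-\X_{(i-1)/n}$ be the displacement over the window on which $\I_{i,n}$ depends.

\medskip\noindent\textit{Hypothesis $\bm{H_1}(\alpha)$, for $\alpha\in(0,2]$.} There is $\kappa>0$ such that $\P[\|\X_t\|\ge s]\le\kappa ts^{-\alpha}$ for all $s,t>0$.

\medskip\noindent\textit{Hypothesis $\bm{H_2}(\alpha)$, for $\alpha\in(1,2]$.} Hypothesis $\bm{H_1}(\alpha)$ holds, and $\E[f_n(\x,\I_{1,n})\J_{1,n}]=0$ for all $\x$ and $n$.

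\medskip
In \cite{AJP} the components of $\X$ are i.i.d.\ and the tail bound is imposed on one of them. This implies $\bm{H_1}(\alpha)$ by a union bound. A further hypothesis $\bm{H_3}$ is used there, which consists of $\bm{H_2}(2)$ and an additional tail bound. We shall not need it.

\section{Main results}\label{sec:main}

\noindent\textbf{Quantitative assessments}\\
The rate is governed by the covariance between a summand and the truncated displacement over its window,
\[
\rho_n:=\sup_{\x\in\R^d}\Big\|\E\big[f_n(\x,\I_{1,n})\,\J_{1,n}\Indi{\|\J_{1,n}\|\le1}\big]\Big\|.
\]

\begin{theo}\label{th:rate}
For every L\'evy process $\X$, every $t>0$ and every $n\ge1$,
\begin{equation}\label{eq:main}
d(Z^{(n)}_t,Y_t)\le C\big(\beta_n+n^{-1/2}+\sqrt n\,\rho_n\big).
\end{equation}
In particular $d(Z^{(n)}_t,Y_t)\le Cr_n$, where:
\begin{enumerate}
\item under $\bm{H_1}(\alpha)$ with $\alpha\in(0,2)$,
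\[
r_n=\beta_n+n^{\frac12-\frac1\alpha}+n^{-1/2}\big(1+\Indi{\alpha=1}\log n\big);
\]
\item under $\bm{H_2}(\alpha)$ with $\alpha\in(1,2]$,
\[
r_n=\beta_n+n^{-1/2}.
\]
\end{enumerate}
\end{theo}

\begin{rem}
This contains every case of \cite[Theorem 3.7]{AJP}. For $\alpha<2$ the rates are the same. For $\alpha=2$, that theorem gives $\beta_n+n^{-1/2}(\log n)^{3/2}$ under $\bm{H_2}(2)$, and $\beta_n+n^{-1/2}$ under $\bm{H_3}$. Part 2 gives the better rate under the weaker hypothesis. We also require neither independent components nor smoothness of $g$ in $\y$.
\end{rem}

\begin{rem}
If $\X$ is symmetric and $g$ is even in $\y$, then replacing $\X$ by $-\X$ shows that $\rho_n=0$. In the setting of Theorem \ref{th:special}, scaling also gives $\beta_n=0$. That theorem therefore follows from \eqref{eq:main}.
\end{rem}

\noindent\textbf{Stable convergence}\\
Let $\mathcal G$ be a $\sigma$-algebra. Random vectors $S_n$ converge \emph{$\mathcal G$-stably} to a vector $S$, defined on an extension, if $\E[Fh(S_n)]\to\E[Fh(S)]$ for all bounded $\mathcal G$-measurable $F$ and all bounded continuous $h$. The proof of Theorem \ref{th:rate} also yields the following.

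\begin{theo}\label{th:stable}
Let $\mathcal G=\sigma(\X_s:s\ge0)$. If $\beta_n+\sqrt n\,\rho_n\to0$, then the finite-dimensional marginals of $Z^{(n)}$ converge $\mathcal G$-stably to those of $Y$. This applies whenever $\beta_n\to0$ and either $\bm{H_1}(\alpha)$ holds with $\alpha<2$ or $\bm{H_2}(2)$ holds.
\end{theo}

The case of $\bm{H_1}(\alpha)$ is \cite[Theorem 3.4]{AJP}, where it is deduced from a general criterion \cite[Theorem 3.1]{AJP}. We do not use the criterion, but it too has a short proof.

\begin{prop}\label{prop:criterion}
Let $S_n$ be $\R^r$-valued with $\sup_n\E\|S_n\|<\infty$. Let $\Sigma$ be an integrable positive semidefinite random matrix, measurable with respect to a $\sigma$-algebra $\mathcal G$. Suppose that
\begin{equation}\label{eq:crit}
\E\Big[F\Big(S_n\cdot\nabla h(S_n)-\operatorname{tr}\big(\Sigma\nabla^2h(S_n)\big)\Big)\Big]\to0
\end{equation}
for all bounded $\mathcal G$-measurable $F$ and all $h\in C^2(\R^r)$ with bounded first and second derivatives. Then $S_n$ converges $\mathcal G$-stably to $\Sigma^{1/2}N$, where $N$ is a standard Gaussian vector independent of $\mathcal G$.
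\end{prop}

The version in \cite{AJP} assumes in addition that $\Sigma$ is diagonal and almost surely invertible, and that $\sup_n\E\|S_n\|^2<\infty$.

\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}

\subsection{Lindeberg's sum and some definitions}

Fix $t$, $n$ and $\psi\in\mathcal H$. Write $M=\lfloor nt\rfloor$, $\I_i=\I_{i,n}$ and $\J_i=\J_{i,n}$. Define the summands, their partial sums and the remaining variance by
\[
\xi_i:=f_n(\X_{\frac{i-1}n},\I_i),\qquad
Z_k:=\frac1{\sqrt n}\sum_{i=1}^k\xi_i,\qquad
V_k:=\int_{t\wedge\frac kn}^t\gf_n(\X_s)\,ds.
\]
For a standard Gaussian variable $N$, put
\[
u(v,z):=\E[\psi(z+\sqrt v\,N)],\qquad v\ge0,\ z\in\R.
\]
This function solves the heat equation $\partial_vu=\frac12\partial_z^2u$, with one-sided derivatives at $v=0$. Hence
\begin{equation}\label{eq:u}
|\partial_v^i\partial_z^ju|\le1\qquad\text{whenever }2i+j\le5.
\end{equation}

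We have $\psi(Z^{(n)}_t)=u(0,Z_M)$ and $\E[\psi(Y_t)]=\E[u(\int_0^tA_s\,ds,0)]$. Moreover $V_M=O(n^{-1})$ and $|V_0-\int_0^tA_s\,ds|\le t\beta_n$. Telescoping from $(V_0,0)$ to $(V_M,Z_M)$ gives
\begin{equation}\label{eq:tele}
\big|\E[\psi(Z^{(n)}_t)]-\E[\psi(Y_t)]\big|\le C(\beta_n+n^{-1})+\sum_{k=1}^M|\E[D_k]|,
\end{equation}
where
\[
D_k:=u(V_k,Z_k)-u(V_{k-1},Z_{k-1}).
\]
By \eqref{eq:u}, each $D_k$ is $O(n^{-1/2})$, which takes care of the indices $k\le2m$. Since $M\le nt$, inequality \eqref{eq:main} follows once we show that
\begin{equation}\label{eq:goal}
|\E[D_k]|\le C\big(n^{-3/2}+n^{-1/2}\rho_n\big)\qquad\text{for }2m<k\le M.
\end{equation}

\subsection{The main decomposition}

Fix such a $k$. For $0\le p\le C/n$ and $|q|\le C/\sqrt n$, Taylor's formula, the heat equation and \eqref{eq:u} give
\[
u(v+p,z+q)=u(v,z)+q\,\partial_zu(v,z)+\tfrac12(p+q^2)\,\partial_z^2u(v,z)+O(n^{-3/2}).
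\]
Expand both terms of $D_k$ in this way around the point
\[
P:=(V_{k+m},Z_{k-m-1}).
\]
The two values of $q$ are $n^{-1/2}(\xi_{k-m}+\dots+\xi_k)$ and the same sum without $\xi_k$. The two values of $p$ differ by $V_k-V_{k-1}$. Subtracting, we obtain
\begin{equation}\label{eq:decomp}
D_k=\frac1{\sqrt n}\,\xi_k\,\partial_zu(P)+\frac1{2n}\,Q\,\partial_z^2u(P)+O(n^{-3/2}),
\end{equation}
where
\[
Q:=\xi_k^2+2\sum_{j=1}^m\xi_k\xi_{k-j}-n\int_{\frac{k-1}n}^{\frac kn}\gf_n(\X_s)\,ds.
\]
Thus \eqref{eq:goal} reduces to the two estimates
\begin{equation}\label{eq:two}
T_1:=\E[\xi_k\,\partial_zu(P)]=O(\rho_n+n^{-1}),\qquad
T_2:=\E[Q\,\partial_z^2u(P)]=O(n^{-1/2}).
\end{equation}

To prove them, consider the times $\tau_0=\frac{k-m-1}n$, $\tau_1=\frac{k-1}n$, $\tau_2=\frac{k+m}n$ and the $\sigma$-algebras
\[
\mathcal A_j:=\sigma\big(\X_s,\ s\le\tau_j;\ \ \X_s-\X_{\tau_2},\ s\ge\tau_2\big),\qquad j=0,1.
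\]
Then $\mathcal A_0\subset\mathcal A_1$, and the increments of $\X$ inside $[\tau_j,\tau_2]$ are independent of $\mathcal A_j$. Since $Z_i$ is determined by the path up to time $(i+m)/n$, the variable $Z_{k-m-1}$ is $\mathcal A_1$-measurable and $Z_{k-2m-1}$ is $\mathcal A_0$-measurable. The key observation is that
\begin{equation}\label{eq:w}
V_{k+m}=w(\X_{\tau_2}),\qquad\text{where}\quad
w(\x):=\int_{t\wedge\tau_2}^t\gf_n(\x+\X_s-\X_{\tau_2})\,ds.
\end{equation}
The random function $w$ is nonnegative and $\mathcal A_0$-measurable, and $\|w\|_{C^2}\le C$ by \eqref{eq:smooth}.

\subsection{Analysis of $T_1$}\label{sec:T1}

Since $\X_{\tau_2}=\X_{\tau_1}+\J_k$, we have $\partial_zu(P)=\phi(\J_k)$ with
\[
\phi(\x):=\partial_zu\big(w(\X_{\tau_1}+\x),Z_{k-m-1}\big).
\]
The function $\phi$ is $\mathcal A_1$-measurable, and $\|\phi\|_{C^2}\le C$ by \eqref{eq:u} and the chain rule. Using Taylor's formula when $\|\J_k\|\le1$ and the boundedness of $\phi$ otherwise, we get
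\[
\phi(\J_k)=\phi(0)+\nabla\phi(0)\cdot\J_k\Indi{\|\J_k\|\le1}+O\big(1\wedge\|\J_k\|^2\big).
\]
Multiply by $\xi_k=f_n(\X_{\tau_1},\I_k)$ and condition on $\mathcal A_1$. This fixes $\phi$ and $\X_{\tau_1}$, while $(\I_k,\J_k)$ keeps the law of $(\I_1,\J_1)$. The first term contributes $0$ because $f_n$ is centred. The second contributes $O(\rho_n)$ by the definition of $\rho_n$. The third contributes $O(n^{-1})$ by Lemma \ref{lem:levy}. This proves the first estimate in \eqref{eq:two}.

\subsection{Analysis of $T_2$}\label{sec:T2}

Here we freeze the position at time $\tau_0$. Let
\[
\bar Q(\x):=f_n(\x,\I_k)^2+2\sum_{j=1}^mf_n(\x,\I_k)f_n(\x,\I_{k-j})-\gf_n(\x).
\]
The positions entering $Q$ and $w(\X_{\tau_2})$ are taken at times in $[\tau_0,\tau_2]$, and $f_n(\cdot,\y)$, $\gf_n$ and $w$ are bounded and Lipschitz. By the Cauchy--Schwarz inequality and Lemma \ref{lem:levy},
\[
\E|Q-\bar Q(\X_{\tau_0})|+\E|V_{k+m}-w(\X_{\tau_0})|
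\le C\sup_{\tau_0\le s\le\tau_2}\E\big[1\wedge\|\X_s-\X_{\tau_0}\|\big]\le Cn^{-1/2}.
\]
Also $Z_{k-m-1}-Z_{k-2m-1}=O(n^{-1/2})$. As $Q$ is bounded and $\partial_z^2u$ is bounded and Lipschitz, it follows that
\[
T_2=\E\Big[\bar Q(\X_{\tau_0})\,\partial_z^2u\big(w(\X_{\tau_0}),Z_{k-2m-1}\big)\Big]+O(n^{-1/2}).
\]
Both $\X_{\tau_0}$ and the second factor are $\mathcal A_0$-measurable. The vectors $\I_{k-m},\dots,\I_k$ involve only increments inside $[\tau_0,\tau_2]$, and $\E[\bar Q(\x)]=0$ for every $\x$ by \eqref{eq:gn}. The expectation therefore vanishes. This proves \eqref{eq:two}, and with it \eqref{eq:main}.

\subsection{The explicit rates}\label{sec:rates}

Under $\bm{H_1}(\alpha)$ we have $\P[\|\J_1\|\ge s]\le Cn^{-1}s^{-\alpha}$. Hence
\[
\rho_n\le C\,\E[1\wedge\|\J_1\|]\le C\Big(n^{-\frac1\alpha}+\frac1n\int_{n^{-1/\alpha}}^1s^{-\alpha}\,ds\Big)
\le C\Big(n^{-\frac1\alpha}+\frac{1+\Indi{\alpha=1}\log n}n\Big),
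\]
which gives part 1. Under $\bm{H_2}(\alpha)$, the indicator in the definition of $\rho_n$ may be replaced by that of the complementary event. Since $\alpha>1$,
\[
\rho_n\le C\,\E\big[\|\J_1\|\Indi{\|\J_1\|>1}\big]\le\frac Cn\Big(1+\int_1^\infty s^{-\alpha}\,ds\Big)\le\frac Cn,
\]
which gives part 2. \qed

\section{Proofs of the results on stable convergence}\label{sec:stable}

To prove that $S_n$ converges $\mathcal G$-stably to $S$, it suffices to show that
\begin{equation}\label{eq:cf}
\E[Fe^{\bm i\lambda\cdot S_n}]\to\E[Fe^{\bm i\lambda\cdot S}]
\end{equation}
for every $\lambda$ and every $F$ in a dense subset of $L^1(\mathcal G)$. Indeed, \eqref{eq:cf} then extends to all of $L^1(\mathcal G)$, and L\'evy's continuity theorem applies under $F\,d\P$ for each probability density $F$.

\subsection{Proof of Theorem \ref{th:stable}}

Fix $0<t_1<\dots<t_r=t$ and $\lambda\in\R^r$. Let $F=\Phi(\X_{s_1},\dots,\X_{s_L})$ with $\|\Phi\|_{C^2}<\infty$; such variables are dense in $L^1(\mathcal G)$. Constants may now depend on these data. Put $c(s)=\sum_l\lambda_l\Indi{s\le t_l}$ and redefine
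\[
Z_k:=\frac1{\sqrt n}\sum_{i=1}^kc(i/n)\,\xi_i,\qquad
V_k:=\int_{t\wedge\frac kn}^tc(s)^2\,\gf_n(\X_s)\,ds,
\]
inserting the factor $c(s)^2$ in \eqref{eq:w} as well. Then $Z_M=\sum_l\lambda_lZ^{(n)}_{t_l}$. Given $\mathcal G$, the variable $Y^\lambda:=\sum_l\lambda_lY_{t_l}$ is centred Gaussian with variance $\int_0^tc(s)^2A_s\,ds$. As in \eqref{eq:tele}, for $\psi\in\mathcal H$,
\[
\big|\E[F\psi(Z_M)]-\E[F\psi(Y^\lambda)]\big|\le C(\beta_n+n^{-1})+\sum_{k=1}^M|\E[FD_k]|.
\]
We use the bound $D_k=O(n^{-1/2})$ if $k\le2m$ or if $[\tau_0,\tau_2]$ contains some $t_l$ or $s_l$. The number of such indices is at most $C$.

For any other $k$, the function $c$ equals a constant $c_k$ on $[\tau_0,\tau_2]$. So \eqref{eq:decomp} holds with $c_k\xi_k$ and $c_k^2Q$ in place of $\xi_k$ and $Q$. Moreover $F=\tilde\Phi(\X_{\tau_2})$, where $\tilde\Phi(\x)$ is obtained from $F$ by writing $\x+\X_{s_l}-\X_{\tau_2}$ in place of each $\X_{s_l}$ with $s_l>\tau_2$. Like $w$, the function $\tilde\Phi$ is $\mathcal A_0$-measurable and satisfies $\|\tilde\Phi\|_{C^2}\le C$. Section \ref{sec:T1} thus applies with $\tilde\Phi(\X_{\tau_1}+\x)\phi(\x)$ in place of $\phi(\x)$. Section \ref{sec:T2} applies once $\tilde\Phi(\X_{\tau_2})$ is also frozen to $\tilde\Phi(\X_{\tau_0})$, at a cost of $Cn^{-1/2}$ in $L^1$. Hence $\E[FD_k]$ obeys the bound \eqref{eq:goal}, and
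\[
\big|\E[F\psi(Z_M)]-\E[F\psi(Y^\lambda)]\big|\le C\big(\beta_n+n^{-1/2}+\sqrt n\,\rho_n\big).
\]
Taking $\psi=\cos$ and $\psi=\sin$ gives \eqref{eq:cf}. The last assertion of the theorem follows from Section \ref{sec:rates}. \qed

\subsection{Proof of Proposition \ref{prop:criterion}}

We interpolate between characteristic functions, in the spirit of \cite{NNP}. Fix $\lambda\in\R^r$ and a bounded $\mathcal G$-measurable $F$, and let $q=\lambda\cdot\Sigma\lambda$. For $\theta\in[0,1]$ put
\[
F_\theta:=Fe^{-(1-\theta^2)q/2},\qquad\varphi_n(\theta):=\E\big[F_\theta\,e^{\bm i\theta\lambda\cdot S_n}\big].
\]
The derivative
\[
\varphi_n'(\theta)=\E\big[F_\theta\,(\bm i\lambda\cdot S_n+\theta q)\,e^{\bm i\theta\lambda\cdot S_n}\big]
\]
is bounded uniformly in $n$ and $\theta$. Furthermore, $\theta\varphi_n'(\theta)$ is the left side of \eqref{eq:crit} for the bounded weight $F_\theta$ and the function $h(x)=e^{\bm i\theta\lambda\cdot x}$, whose real and imaginary parts are admissible. So $\varphi_n'(\theta)\to0$ for every $\theta\in(0,1]$. By dominated convergence $\varphi_n(1)-\varphi_n(0)\to0$, which is \eqref{eq:cf} for $S=\Sigma^{1/2}N$. \qed

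\section{A technical lemma}\label{sec:tech}

The following bound is classical. It holds without any condition on the tails, which is why no logarithm appears at $\alpha=2$.

\begin{lemma}\label{lem:levy}
Every L\'evy process satisfies $\E[1\wedge\|\X_s\|^2]\le Cs$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Since $1\wedge\|\x\|^2\le\sum_l(1\wedge x_l^2)$, we may take $d=1$. Write $\E[e^{\bm i\theta X_s}]=e^{s\Psi(\theta)}$, where the L\'evy exponent $\Psi$ is continuous and $\operatorname{Re}\Psi\le0$. From
\[
1\wedge x^2\le C\Big(1-\frac{\sin x}x\Big)=C\int_0^1(1-\cos\theta x)\,d\theta
\]
we obtain
\[
\E[1\wedge X_s^2]\le C\int_0^1\big|1-e^{s\Psi(\theta)}\big|\,d\theta\le Cs\int_0^1|\Psi(\theta)|\,d\theta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJP}
Chiara Amorino, Arturo Jaramillo, and Mark Podolskij.
\newblock Quantitative and stable limits of high-frequency statistics of L\'evy processes: a Stein's method approach.
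\newblock arXiv:2302.05885, 2023.

\bibitem{B82}
Erwin Bolthausen.
\newblock Exact convergence rates in some martingale central limit theorems.
\newblock {\em Ann. Probab.}, 10(3):672--688, 1982.

\bibitem{DM}
J\'er\^ome Dedecker and Florence Merlev\`ede.
\newblock Necessary and sufficient conditions for the conditional central limit theorem.
\newblock {\em Ann. Probab.}, 30(3):1044--1081, 2002.

\bibitem{J97}
Jean Jacod.
\newblock On continuous conditional Gaussian martingales and stable convergence in law.
\newblock In {\em S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655, pages 232--246. Springer, 1997.

\bibitem{JP12}
Jean Jacod and Philip Protter.
\newblock {\em Discretization of Processes}.
\newblock Springer, 2012.

\bibitem{L22}
J.~W. Lindeberg.
\newblock Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\newblock {\em Math. Z.}, 15(1):211--225, 1922.

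\bibitem{NNP}
Ivan Nourdin, David Nualart, and Giovanni Peccati.
\newblock Quantitative stable limit theorems on the Wiener space.
\newblock {\em Ann. Probab.}, 44(1):1--41, 2016.

\bibitem{Rio}
Emmanuel Rio.
\newblock About the Lindeberg method for strongly mixing sequences.
\newblock {\em ESAIM Probab. Statist.}, 1:35--61, 1997.

\bibitem{R18}
Adrian R\"ollin.
\newblock On quantitative bounds in the mean martingale central limit theorem.
\newblock {\em Statist. Probab. Lett.}, 138:171--176, 2018.

\bibitem{TT}
Denis Talay and Luciano Tubaro.
\newblock Expansion of the global error for numerical schemes solving stochastic differential equations.
\newblock {\em Stochastic Anal. Appl.}, 8(4):483--509, 1990.

\bibitem{Y13}
Nakahiro Yoshida.
\newblock Martingale expansion in mixed normal limit.
\newblock {\em Stochastic Process. Appl.}, 123(3):887--933, 2013.

\end{thebibliography}
\end{document}
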